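\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Av}{Av}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pattern-avoiding restrictions of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a linear Brownian motion. We prove that, almost surely, the restriction of $B$ to every set of dimension greater than $\frac12$ contains every finite permutation as a pattern. For each infinite proper permutation class we find the size of the largest sets on which all patterns of $B$ belong to the class. Up to logarithmic factors, the critical gauge is $\sqrt r\exp(-\sqrt{\log K\log(1/r)})$, where $K$ is an explicit integer attached to the class. As a corollary, the longest subsequence of an $n$-step simple random walk that avoids a pattern $\pi$ has length $\sqrt n\exp(\sqrt{\log(s-1)\log n})$ up to logarithmic factors, where $s$ is the length of the longest simple permutation contained in $\pi$. We also determine, for every class, the optimal Hausdorff dimension in the corresponding problem for arbitrary continuous functions.
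\end{abstract}

\maketitle

\section{Introduction}

We study the sets of times along which Brownian motion never shows a given order pattern. A set $X\subset\R^2$ \emph{contains} a permutation $\pi$ of $\{1,\dots,k\}$ if there are points $(t_i,x_i)\in X$ with $t_1<\dots<t_k$ such that $x_i<x_j$ if and only if $\pi(i)<\pi(j)$. Otherwise $X$ \emph{avoids} $\pi$. Functions and permutations are identified with their graphs, so a function avoids $21$ exactly when it is non-decreasing. Balka and Peres \cite{BP} showed that Brownian motion contains $21$ on every set of Hausdorff dimension greater than $\frac12$. Our first theorem says that the same threshold forces all patterns.

\begin{theorem}\label{t:all}
Let $\{B(t)\colon 0\le t\le1\}$ be a linear Brownian motion. Almost surely, $B|_A$ contains every permutation whenever $A\subset[0,1]$ has Hausdorff dimension, or merely upper Minkowski dimension, greater than $\frac12$.
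\end{theorem}

The zero set shows that $\frac12$ cannot be lowered. So dimension does not distinguish between patterns. A finer scale does, and our main result describes this for every hereditary property of permutations.

In this paper a \emph{class} is an infinite set $\cC$ of permutations that is closed under taking contained permutations and omits at least one permutation. An example is the set $\Av(\pi)$ of permutations avoiding a given $\pi$ of length at least $2$. We call $X\subset\R^2$ a \emph{$\cC$-set} if all permutations contained in $X$ belong to $\cC$. The \emph{inflation} $\sigma[\alpha_1,\dots,\alpha_k]$ is the permutation obtained by replacing the $i$th point of $\sigma$ by a tiny copy of $\alpha_i$ for each $i$. The permutations generated from $1$, $12$ and $21$ by inflations are called \emph{separable}.

\begin{definition}
For $\eps\in\{+,-\}^K$ let $\cV_\eps$ consist of the permutations that can be cut by horizontal lines into $K$ possibly empty bands so that the $i$th band from below is increasing if $\eps_i=+$ and decreasing if $\eps_i=-$. Let $\cW_\eps$ be the closure of $\cV_\eps$ under inflations. For a class $\cC$ put
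$$K(\cC)=\max\{K: \cW_\eps\subset\cC \textrm{ for some } \eps\in\{+,-\}^K\},$$
$$G(x)=G_\cC(x)=\exp\sqrt{\log K(\cC)\,\log x}\qquad(x\ge1).$$
\end{definition}

All logarithms are natural. Let $N(A,r)$ be the largest size of an $r$-separated subset of $A$, and let $\cH^\varphi$ be the Hausdorff measure with gauge $\varphi$.

\begin{theorem}\label{t:main}
For every class $\cC$ there is a $p<\infty$ such that the following hold almost surely.
\begin{enumerate}[(1)]
\item For all small enough $r$ and all $A\subset[0,1]$ such that $B|_A$ is a $\cC$-set,
$$N(A,r)\le r^{-1/2}\,G(1/r)\log^p(1/r).$$
\item There is a compact $A\subset[0,1]$ such that $B|_A$ is a $\cC$-set and
$$\cH^\varphi(A)>0\quad\textrm{for}\quad\varphi(r)=\frac{r^{1/2}\log^p(1/r)}{G(1/r)}.$$
\end{enumerate}
\end{theorem}

The set in (2) satisfies $N(A,r)\ge c/\varphi(r)$ for small $r$, so the two parts match up to a power of the logarithm. The same function $G$ governs random walks.

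\begin{theorem}\label{t:walk}
For every class $\cC$ there is a $p<\infty$ with the following property. Let $S$ be a random walk whose steps have mean zero and finite positive variance, and let $M_n$ be the largest size of a set $A\subset\{1,\dots,n\}$ such that $S|_A$ is a $\cC$-set. With probability tending to $1$ we have:
\begin{enumerate}[(1)]
\item $M_n\le\sqrt n\,G(n)\log^pn$;
\item $M_n\ge\sqrt n\,G(n)\log^{-p}n$, if the steps are integers and have a finite exponential moment;
\item $\sqrt{nG(n)}\log^{-p}n\le M_n\le\sqrt{nG(n)}\log^pn$, if the steps have a bounded density and a finite exponential moment.
\end{enumerate}
\end{theorem}

A permutation of length $k\ge2$ is \emph{simple} if it is not an inflation of a permutation whose length is strictly between $1$ and $k$. The shortest ones are $12$, $21$, $2413$ and $3142$. Let $s(\pi)$ be the length of the longest simple permutation contained in $\pi$. Lemma~\ref{l:K} gives $K(\Av(\pi))=s(\pi)-1$, which yields the following.

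\begin{corollary}\label{c:srw}
Let $\pi$ have length at least $2$. With probability tending to $1$, the longest $\pi$-avoiding subsequence of an $n$-step simple random walk has length
$$\sqrt n\,\exp\left(\sqrt{\log(s(\pi)-1)\,\log n}+O(\log\log n)\right).$$
\end{corollary}

In particular, the correction to $\sqrt n$ is polylogarithmic if and only if $\pi$ is separable.

\subsection*{Motivation and related results}
The proof in \cite{BP} passes through bounded variation, which pattern avoidance does not imply. Angel, Balka, M\'ath\'e and Peres \cite{ABMP} extended that theorem to upper Minkowski dimension and to fractional Brownian motion. In the discrete setting the following was known.

\begin{theorem}[Angel, Balka and Peres \cite{ABP}]
Let $\cC=\Av(21)$. For a walk with mean zero and finite positive variance, $M_n\le\sqrt n\exp(C\sqrt{\log n\log\log n})$ with probability tending to $1$. For the simple random walk, $\mathbb{E}M_n\ge c\sqrt n\log n$.
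\end{theorem}

They asked whether the factor next to $\sqrt n$ in the upper bound can be replaced by a power of $\log n$. The case $K(\cC)=1$ of Theorem~\ref{t:walk} shows that it can. For every non-separable pattern, on the other hand, a factor of the form $\exp(c\sqrt{\log n})$ is really present. Uniform random permutations behave differently: there the order is $\sqrt n$ for all classes, see Albert \cite{A}.

Restrictions of arbitrary continuous functions were studied by Elekes \cite{E}, Kahane and Katznelson \cite{KK}, and M\'ath\'e \cite{Ma}. Together their results show that $\frac12$ is the largest Hausdorff dimension on which bounded variation can be guaranteed. We solve the analogous problem for all classes. Here $\dim$ is the Hausdorff dimension.

\begin{theorem}\label{t:det}
Let $\cC$ be a class.
\begin{enumerate}[(1)]
\item If $\cC$ includes all separable permutations, then for every $f\in C[0,1]$ there is a compact set $A$ such that $\cH^{1/2}(A)>0$ and $f|_A$ is a $\cC$-set.
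\item Otherwise, for the Baire generic $f\in C[0,1]$ we have $\dim A=0$ whenever $f|_A$ is a $\cC$-set.
\end{enumerate}
\end{theorem}

By Theorem~\ref{t:all}, the dimension in (1) is optimal.

The form of $G$ has a simple explanation. Suppose that the local time in a box is $N$ times the height of the box. Then the path alternates many times between $K$ horizontal bands, and we can follow a monotone staircase in each of them. This multiplies $N$ by $K$. Before repeating the step we must zoom in by a factor of about $N$, so that the staircases occupy disjoint time intervals. Hence $j$ rounds gain $K^j$ and use up a factor of about $K^{j^2/2}$ in scale. The main task is to show that nothing does better.

For this we count boxes scale by scale, as in \cite{ABP,ABMP}, and use the theorem of Marcus and Tardos \cite{MT} in place of a bound on the variation. To obtain the exact base $K$ we keep track of which patterns occur in each box. Related ways of counting columns of matrices appear in \cite{MT,GS}, and a bound on the number of atoms in the fibers of pattern-avoiding measures appears in \cite{GHKP}.

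We do not address the question of \cite{BP} on increasing restrictions in higher dimensions. Our method also leaves the logarithmic factors undetermined.

\begin{question}
Let $K(\cC)\ge2$. Is there a real number $\gamma$ such that $M_n$ has order $\sqrt n\,G(n)\log^\gamma n$ for the simple random walk?
\end{question}

\section{Preliminaries}

The upper Minkowski dimension of $A$ is $\limsup_{r\to0}\log N(A,r)/\log(1/r)$, and it is at least $\dim A$. We use the mass distribution principle in the following form, see \cite{MP}.

\begin{fact}\label{f:mass}
If a non-zero Borel measure $\mu$ is carried by $A$ and $\mu(U)\le C\varphi(|U|)$ for all short open intervals $U$, then $\cH^\varphi(A)>0$.
\end{fact}

A \emph{box} is a product $I\times J$ of a \emph{time interval} $I$ and a \emph{value interval} $J$. Its \emph{height} is $|J|$. Suppose that finitely many non-degenerate boxes have non-overlapping time intervals and non-overlapping value intervals. Then their relative positions define a permutation, which we call their \emph{arrangement}.

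A \emph{grid} consists of finitely many disjoint time intervals, the \emph{columns}, and finitely many disjoint value intervals, the \emph{rows}. The product of a column and a row is a \emph{cell}. The next theorem is usually stated for $0$--$1$ matrices; we apply it to the matrix of cells met by a set.

\begin{theorem}[Marcus and Tardos \cite{MT}]\label{t:MT}
For every class $\cC$ there is an integer $c\ge1$ such that a $\cC$-set meets at most $c(a+b)$ cells of any grid with $a$ rows and $b$ columns.
\end{theorem}

We also use the Erd\H{o}s--Szekeres theorem \cite{ES}: a sequence of $v^2$ distinct numbers has a monotone subsequence of length $v$.

Every permutation of length at least $2$ is an inflation of a simple one. A simple permutation contained in $\sigma[\alpha_1,\dots,\alpha_k]$ is contained in $\sigma$ or in some $\alpha_i$. By induction, these observations give the following standard fact, see \cite{AA}.

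\begin{fact}\label{f:simple}
A permutation belongs to $\cW_\eps$ if and only if all simple permutations contained in it belong to $\cV_\eps$.
\end{fact}

\begin{lemma}\label{l:K}
Every class satisfies $1\le K(\cC)<\infty$, and $K(\cC)\ge2$ if and only if $\cC$ includes all separable permutations. Moreover, $K(\Av(\pi))=s(\pi)-1$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Szekeres theorem, $\cC$ includes all increasing or all decreasing permutations, so $K(\cC)\ge1$. If $\eps$ has length $K$, then $\cV_\eps$ includes every permutation of length at most $K$. Thus $K(\cC)<\infty$, and $\cW_\eps$ includes the separable permutations if $K\ge2$. Conversely, each member of $\cV_{(+,-)}$ begins with its smallest or largest value. By induction it is separable, and hence so are all members of $\cW_{(+,-)}$.

Let $s=s(\pi)$. If $\eps$ has length at least $s$, then $\pi\in\cW_\eps$ by Fact~\ref{f:simple}. Now let $\sigma$ be a simple permutation of length $s$ contained in $\pi$. For $1\le i<s$ put $\eps_i=+$ if the value $i+1$ precedes the value $i$ in $\sigma$, and $\eps_i=-$ otherwise. If $\sigma$ were in $\cV_\eps$, its $i$th band could not contain both $i$ and $i+1$. By induction the first $i$ bands would contain at most $i$ values, which is impossible for $i=s-1$. So $\sigma\notin\cV_\eps$, and $\cW_\eps\subset\Av(\pi)$ by Fact~\ref{f:simple}.
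\end{proof}

Let $L(I,x)$ be the local time of $B$ at $x$ during $I$, normalized as the density of the occupation measure. Almost surely $L([0,1],0)>0$, and $(t,x)\mapsto L([0,t],x)$ is $\frac14$-H\"older continuous on $[0,1]\times\R$; see \cite[Chapter~VI]{RY} for local times. The next lemma collects the remaining probabilistic input for Theorem~\ref{t:main}. Part (a) is a form of the classical modulus of continuity of local time.

\begin{lemma}\label{l:L}
Almost surely there is a $\lambda_0$ such that the following hold for all integers $\lambda\ge\lambda_0$, all $h\ge e^{-\lambda}$, all intervals $I\subset[0,1]$ and all $x\in\R$.
\begin{enumerate}[(a)]
\item If $|x-y|\le h$, then $L(I,y)\le(1+1/\lambda)L(I,x)+\lambda^3h$.
\item If $|I|\le h^2$, then $\diam B(I)\le\lambda h$ and $L(I,x)\le2\lambda^3h$.
\item $N(\{t\in I:|B(t)-x|\le h\},h^2)\le\lambda^2(L(I,x)/h+\lambda^4)$.
\end{enumerate}
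\end{lemma}

\begin{proof}
Fix $s\in[0,1]$ and $x\ne y$, and put $d=|x-y|$. Let $f(x)=1$ and $f(y)=1+1/\lambda$, and let $f$ be linear between $x$ and $y$ and constant on the two remaining half-lines. Then $f''=(\delta_x-\delta_y)/(\lambda d)$. For $t\ge s$ let
$$D_t=L([s,t],y)-(1+1/\lambda)L([s,t],x).$$
By the It\^o--Tanaka formula, $f(B(t))\exp\big(D_t/(2(\lambda+1)d)\big)$ is a positive local martingale. As $1\le f\le2$, the maximal inequality gives
$$\mathbb{P}\Big(\sup_{t\ge s}D_t>\lambda^3d/2\Big)\le2e^{-\lambda^2/8}.$$
Apply this to the $O(\lambda^2e^{15\lambda})$ triples $(s,x,y)\in[0,1]\times[-\lambda,\lambda]^2$ whose coordinates are multiples of $e^{-5\lambda}$. By the Borel--Cantelli lemma, for large $\lambda$ we have $D_t\le\lambda^3|x-y|/2$ for all these triples and all $t\ge s$. For large $\lambda$ the local time vanishes outside $(-\lambda,\lambda)$, so it suffices to prove (a) for $x,y\in[-\lambda,\lambda]$. Rounding $(s,x,y)$ causes an error of $O(e^{-5\lambda/4})=o(h)$, and (a) follows.

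The first claim of (b) follows from L\'evy's modulus of continuity. If $|I|\le h^2$, then $L(I,z)\le h$ for some $z\in[x,x+h]$, so (a) gives the second claim.

For (c), take $k$ times in the given set that are $h^2$-separated. Each of them except the last starts a subinterval of $I$ of length $h^2$, and these subintervals do not overlap. On them $|B-x|\le2\lambda h$ by (b). Hence (a) yields
$$(k-1)h^2\le\int_{x-2\lambda h}^{x+2\lambda h}L(I,y)\,dy\le4\lambda h\,\big(2L(I,x)+2\lambda^4h\big),$$
which implies (c) for large $\lambda$.
\end{proof}

\section{Restrictions that avoid a pattern}

In this section we prove Theorem~\ref{t:main}\,(1) and deduce Theorem~\ref{t:all}. Fix a class $\cC$, put $K=K(\cC)$, and let $c$ be as in Theorem~\ref{t:MT}. The letter $C$ denotes constants that depend only on $\cC$.

\begin{definition}
Given an integer $Q$, the \emph{rank} $\rho(X)$ of $X\subset\R^2$ is the number of permutations of length at most $Q$ contained in $X$. A cell $Z$ is \emph{full} for $X$ if $\rho(X\cap Z)=\rho(X)$.
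\end{definition}

\begin{lemma}\label{l:array}
There are $Q$ and $T$, depending only on $\cC$, such that for a non-empty $\cC$-set no grid with $K+1$ rows and $T$ columns has all its cells full.
\end{lemma}

\begin{proof}
For each $\eps\in\{+,-\}^{K+1}$ choose $\pi_\eps\in\cW_\eps\setminus\cC$. Let $k$ bound the lengths of these permutations, and put $q=k(K+1)$. Let $\alpha_\eps\in\cV_\eps$ be the permutation of length $q$ that visits the bands $1,\dots,K+1$ cyclically. It contains every member of $\cV_\eps$ of length at most $k$. Write $\alpha[\beta]$ for $\alpha[\beta,\dots,\beta]$. By Fact~\ref{f:simple} and induction, a member of $\cW_\eps$ of length $l\le k$ is contained in the $l$-fold iterate $\alpha_\eps[\alpha_\eps[\cdots]]$. Put $u=k2^{K+1}$. In any sequence of $u$ sign vectors some $\eps$ occurs at least $k$ times. Therefore
\begin{equation}\label{eq:iter}
\alpha_{\eps^1}[\alpha_{\eps^2}[\cdots[\alpha_{\eps^u}]\cdots]]\notin\cC\quad\textrm{for all }\eps^1,\dots,\eps^u\in\{+,-\}^{K+1}.
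\end{equation}

Let $T=q^{2^{K+1}}$ and $Q=2Tq^u$. Suppose that all cells of a grid with $K+1$ rows and $T$ columns are full for a non-empty $\cC$-set $X$. Let $\cP$ be the set of permutations of length at most $Q$ contained in $X$. Then $X$ has a copy of every member of $\cP$ in every cell. We claim that if $\beta\in\cP$ has length less than $q^u$, then $\alpha_\eps[\beta]\in\cP$ for some $\eps$. Applying the claim $u$ times, starting from $\beta=1$, contradicts \eqref{eq:iter}.

Copies of a permutation $\gamma$ in two cells in increasing position form a copy of $12[\gamma]$. Starting from $\beta$ and doubling $\lceil\log_2T\rceil$ times, we stay within length $Q$, and hence within $\cP$. Thus every cell contains $T$ copies of $\beta$ whose vertical spans are disjoint intervals.

Given at most $T$ cells in one row, we can choose one of these copies in each cell so that the chosen spans are disjoint. Indeed, choose the copy whose span has the lowest upper endpoint, remove its cell, and remove the lowest copy from every other cell. All remaining copies lie above the chosen one, so we can continue by induction.

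Make this choice in the first row. By the Erd\H{o}s--Szekeres theorem, the chosen copies are in monotone position along some $\sqrt T$ columns. Keep only these columns, do the same in the second row, and so on. We end with $q$ columns along which the chosen copies in the $i$th row are monotone, say with sign $\eps_i$, for every $i\le K+1$. Take one copy from each of these columns, visiting the rows cyclically. Their union is a copy of $\alpha_\eps[\beta]$, which proves the claim.
\end{proof}

From now on the rank is defined with this $Q$, and $R\ge1$ denotes its largest possible value. The next lemma replaces the coefficient of $b$ in Theorem~\ref{t:MT} by $K$, provided that only full cells are counted.

\begin{lemma}[Key Lemma]\label{l:key}
A non-empty $\cC$-set has at most $Kb+Ca$ full cells in any grid with $a\ge1$ rows and $b$ columns.
\end{lemma}

\begin{proof}
Go through the columns from left to right and group them into blocks, closing a block as soon as its full cells occupy at least $2c$ rows. The last block may remain open. Let $v$ be the number of closed blocks, and let $e$ be the number of pairs formed by a closed block and a row in which that block has a full cell. Full cells meet the set. So, merging each closed block into a single column, we obtain from Theorem~\ref{t:MT} that
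$$2cv\le e\le c(a+v).$$
Hence $v\le a$ and $e\le2ca$.

The last columns of the closed blocks contain at most $e$ full cells. Delete these columns. In each of the at most $a+1$ blocks, the remaining full cells lie in fewer than $2c$ rows. By Lemma~\ref{l:array}, fewer than $T$ columns can have full cells in the same $K+1$ rows. So each block has at most $2^{2c}T$ columns with more than $K$ full cells. Altogether there are at most $Kb+2ca+(a+1)2c\,2^{2c}T$ full cells.
\end{proof}

\begin{lemma}\label{l:cover}
There is a $p=p(\cC)$ such that, almost surely, the following holds for all small $\delta>0$, with $\lambda=\lceil\log(1/\delta)\rceil$. Every $\cC$-set $X$ in the graph of $B$ can be covered by at most $\lambda^p/\delta$ boxes $I\times J$ such that $I\subset[0,1]$,
$$|J|\le\delta\quad\textrm{and}\quad L(I,x)\le\lambda^p\delta\,G(\delta^{-2})\textrm{ for all }x\in J.$$
\end{lemma}

\begin{proof}
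We may assume that $X\neq\emptyset$, $\lambda\ge\lambda_0$, $\max|B|<\lambda/2$ and $\max_xL([0,1],x)\le\lambda$.

First we choose the scales. Put $h_0=\lambda$ and $h_j=h_{j-1}/a_j$, where $a_j=\lambda K^j$ as long as $h_{j-1}/(\lambda K^j)>\delta$. At the first index $m$ where this inequality fails, put $a_m=\max\{\lambda K,\lceil h_{m-1}/\delta\rceil\}$ and stop. Then
$$\lambda K\le a_j\le\lambda K^j\quad(1\le j\le m),\qquad\delta/(\lambda K)\le h_m\le\delta.$$
For small $\delta$ we have $m\ge2$, and $\delta<h_{m-1}=\lambda^{2-m}K^{-m(m-1)/2}$ implies
\begin{equation}\label{eq:m}
m\le\lambda\quad\textrm{and}\quad K^{m-1}\le G(\delta^{-2}).
\end{equation}
Put $\ell_j=\lambda^5K^jh_j$ and $b_j=\lceil(1+3/\lambda)\ell_{j-1}/\ell_j\rceil$. Since $\ell_{j-1}/\ell_j=a_j/K\ge\lambda$, we have
\begin{equation}\label{eq:b}
\ell_j\ge\lambda^4h_{j-1}\quad\textrm{and}\quad\lambda\le b_j\le(1+4/\lambda)a_j/K.
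\end{equation}

The \emph{rows of level $j$} are the half-open intervals of length $h_j$ that partition $[-\lambda/2,\lambda/2)$. For $0\le j\le m$ we construct a cover $\cB_j$ of $X$ by disjoint boxes $I\times J$ meeting $X$, where $J$ is a row of level $j$ and $L(I,\cdot)\le\ell_j$ on $J$. Let $\cB_0$ consist of $[0,1]\times[-\lambda/2,\lambda/2)$. Given $I\times J\in\cB_{j-1}$, fix $x\in J$ and split $I$ into $b_j$ disjoint, possibly empty, intervals with equal local time at $x$. For each such interval $I'$ and each $y\in J$, Lemma~\ref{l:L}\,(a) and \eqref{eq:b} give
$$L(I',y)\le\frac{1+1/\lambda}{1+3/\lambda}\,\ell_j+\frac{\ell_j}{\lambda}\le\ell_j.$$
These intervals and the rows of level $j$ inside $J$ form a grid. Its cells that meet $X$ are the \emph{children} of $I\times J$, and $\cB_j$ is the set of all children.

Give a box $Z$ the weight $w(Z)=\lambda^{\rho(X\cap Z)}$, and let $w_j$ be the total weight of $\cB_j$. For $Z\in\cB_{j-1}$ let $a(Z)$ be the number of rows of level $j$ met by $X\cap Z$. A child of $Z$ that is not full for $X\cap Z$ has weight at most $w(Z)/\lambda$. By Lemma~\ref{l:key} and Theorem~\ref{t:MT}, the children of $Z$ have total weight at most
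$$w(Z)\big(Kb_j+Ca(Z)\big)+\frac{w(Z)}{\lambda}\,c\big(b_j+a(Z)\big).$$
Summing over $Z$ and using \eqref{eq:b}, we get
\begin{equation}\label{eq:w}
w_j\le(1+C/\lambda)a_jw_{j-1}+C\sum_{Z\in\cB_{j-1}}w(Z)a(Z).
\end{equation}
Consider the boxes of $\cB_{j-1}$ that have a given weight and lie in a given row of level $j-1$. Their time intervals are disjoint. If there are $v$ of them, then their numbers $a(Z)$ add up to at most $c(v+a_j)$ by Theorem~\ref{t:MT}. Summing over the $R$ possible weights and the $\lambda/h_{j-1}$ rows yields
$$\sum_{Z\in\cB_{j-1}}w(Z)a(Z)\le cw_{j-1}+cR\lambda^{R+1}/h_j.$$
Insert this into \eqref{eq:w} and multiply by $h_j$. As $a_j\ge\lambda$, we obtain
$$h_jw_j\le(1+C/\lambda)h_{j-1}w_{j-1}+C\lambda^{R+1}.$$
Now $h_0w_0\le\lambda^{R+1}$ and $m\le\lambda$ imply $h_mw_m\le C\lambda^{R+2}$. Thus $\cB_m$ has at most $w_m\le C\lambda^{R+3}/\delta$ members, and $\ell_m\le K\lambda^5\delta\,G(\delta^{-2})$ by \eqref{eq:m}. The lemma holds with $p=R+6$.
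\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,(1)]
Apply Lemma~\ref{l:cover} to $B|_A$ with $\delta=\sqrt r$. By Lemma~\ref{l:L}\,(c) with $h=\delta$, each of the at most $\lambda^p/\sqrt r$ boxes accounts for at most $\lambda^2(\lambda^pG(1/r)+\lambda^4)$ points of an $r$-separated subset of $A$. The claim follows after increasing $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Apply Theorem~\ref{t:main}\,(1) to the countably many classes $\Av(\pi)$, and note that $G(1/r)=r^{-o(1)}$ for each of them.
\end{proof}

\section{Large restrictions}

Here we prove Theorem~\ref{t:main}\,(2), together with the following version at a single scale, which is needed for random walks.

\begin{lemma}\label{l:boxes}
Let $K=K(\cC)\ge2$ and $\cW_\eps\subset\cC$, where $\eps\in\{+,-\}^K$. There is a $p=p(K)$ such that, almost surely, for all small $\delta$ there are at least $1/(\delta\log(1/\delta))$ boxes $I\times J\subset[0,1]\times\R$ whose arrangement belongs to $\cW_\eps$ and which satisfy
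$$\delta\le|J|\le2\delta\quad\textrm{and}\quad L(I,y)\ge\delta\,G(\delta^{-2})\log^{-p}(1/\delta)\textrm{ for all }y\in J.$$
\end{lemma}

\begin{proof}
An \emph{$(\ell,h)$-box} is a closed box $I\times J$ of height $h$ such that $L(I,x)=\ell$ at the midpoint $x$ of $J$. Suppose that
\begin{equation}\label{eq:cond}
\lambda\ge\lambda_0,\qquad h\ge e^{-\lambda},\qquad\ell\ge2\lambda^4h,
\end{equation}
and put $\theta=1-2/\lambda$. By Lemma~\ref{l:L}\,(a), for every interval $I'\subset I$ with $L(I',x)\ge\ell/2$ we have
\begin{equation}\label{eq:flat}
\theta L(I',x)\le L(I',y)\le2L(I',x)\quad\textrm{for all }y\in J.
\end{equation}
This makes two operations possible.

\emph{Halving.} Cut $I$ into two parts with equal local time at $x$, and cut $J$ at $x$. Keep the two resulting boxes in increasing position (sign $+$), or the two in decreasing position (sign $-$). Shorten their time intervals to obtain two $(\theta\ell/2,h/2)$-boxes.

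\emph{Banding.} Cut $J$ into $K$ equal bands $J_1,\dots,J_K$, numbered from below. Let $J_i'$ be the interval of length $\theta h/K$ concentric with $J_i$. Shorten the time interval of each $I\times J_i'$ to obtain a $(\theta\ell,\theta h/K)$-box.

We construct generations $j\ge j_0$, where generation $j$ consists of $n_j$ boxes, all of them $(\ell_j,h_j)$-boxes. The integer $j_0$ is large and depends on the path. Generation $j_0$ is a single $(K^{-j_0},K^{-2j_0})$-box, which exists since $L([0,1],0)>0$. In the step from $j$ to $j+1$ we use
$$\lambda=j^4,\qquad\theta=\theta_j=1-2/\lambda,\qquad u=u_j=\lceil\log_2(\lambda^6K^j)\rceil.$$
Apply banding to each box of generation $j$, and then apply $u$ rounds of halving with sign $\eps_i$ in its $i$th band. We call the resulting boxes \emph{candidates}. Their parameters are
$$\ell_{j+1}=\theta^{u+1}2^{-u}\ell_j\quad\textrm{and}\quad h_{j+1}=\theta2^{-u}h_j/K.$$
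As $u_j=O(j)$, we may assume that $\prod_{j\ge j_0}\theta_j^{u_j+1}\ge\frac12$. Then, with $C$ depending only on $K$,
\begin{equation}\label{eq:gen}
K^j/2\le\ell_j/h_j\le K^j\quad\textrm{and}\quad\log(1/h_{j+1})\le\tfrac12j^2\log K+Cj\log j.
\end{equation}
Every box occurring in this step has $\ell/h\ge K^j/2$ and $h\ge h_{j+1}$. So \eqref{eq:cond} holds throughout if $j_0$ is large.

Candidates in different bands may overlap in time, and we now discard a few of them to prevent this. Fix a box $I\times J$ of generation $j$ and one of its bands $J_i$. Call a candidate $I'\times J'$ in this band \emph{bad} if $B(I')$ is not contained in the interior of $J_i$. During the time interval of a bad candidate, $B$ visits both the midpoint of $J'$ and an endpoint of $J_i$. Hence $\diam B(I')>h_j/(K\lambda)$. Put $g=h_j/(K\lambda^2)\ge h_{j+1}$. Lemma~\ref{l:L}\,(b) gives $|I'|>g^2$.

For an endpoint $z$ of $J_i$, list in time order the bad candidates during which $B$ visits $z$, and pick such a visit in every second one. These times are $g^2$-separated. Also $L(I,z)\le2\ell_j\le2K^{j+1}\lambda^2g$ by \eqref{eq:flat} and \eqref{eq:gen}. By Lemma~\ref{l:L}\,(c), the number of bad candidates in the band is at most
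$$4\lambda^2(2K^{j+1}\lambda^2+\lambda^4)\le\lambda^5K^j\le2^u/\lambda.$$
So we can keep exactly $\lceil\theta2^u\rceil$ candidates that are not bad in every band. They form generation $j+1$.

Kept candidates from different bands of a box have disjoint time intervals, because $B$ maps these intervals into disjoint sets. So the arrangement of the kept candidates of a box belongs to $\cV_\eps$. By induction, the arrangement of each generation belongs to $\cW_\eps$. Moreover, $n_{j+1}h_{j+1}\ge\theta_j^2n_jh_j$, and thus
\begin{equation}\label{eq:n}
n_jh_j\ge h_{j_0}/2\quad\textrm{for all }j\ge j_0.
\end{equation}

If $h_{j+1}\le\delta$, then \eqref{eq:gen} gives $2\log(1/\delta)\le(j+C\log j)^2\log K$, so $G(\delta^{-2})\le K^jj^C$. If in addition $j>\log(1/\delta)$ and $\delta$ is small, then clearly $G(\delta^{-2})\le K^j$. Therefore, for small $\delta$,
\begin{equation}\label{eq:Kj}
h_{j+1}\le\delta\quad\Longrightarrow\quad K^j\ge G(\delta^{-2})\log^{-C}(1/\delta).
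\end{equation}

Finally, choose $j$ with $h_{j+1}<\delta\le h_j$. Apply halvings with sign $+$ to generation $j$, still with $\lambda=j^4$, until the height lies in $[\delta,2\delta)$. This takes $O(j)$ rounds, so for small $\delta$ the ratio $\ell/h$ stays above $K^j/4$ and \eqref{eq:cond} remains valid. By \eqref{eq:n} we obtain at least $h_{j_0}/(4\delta)$ boxes. Their arrangement belongs to $\cW_\eps$, since $12\in\cW_\eps$. By \eqref{eq:flat} they satisfy $L(I,y)\ge K^j\delta/8$ for all $y\in J$, and \eqref{eq:Kj} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,(2)]
Let $U$ be a relatively open subinterval of $[0,1]$ of small length $r$, and put $\delta=\sqrt r\log^4(1/r)$. By Lemma~\ref{l:L}\,(b),
\begin{equation}\label{eq:U}
L(U,x)\le\delta\quad\textrm{for all }x.
\end{equation}
If $K(\cC)=1$, we take the zero set of $B$ and apply Fact~\ref{f:mass} to the measure $L(\cdot,0)$.

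Let $K=K(\cC)\ge2$ and use the generations constructed above. Let $A_j$ be the set of $t$ such that $(t,B(t))$ lies in a box of generation $j$, and let $A=\bigcap_jA_j$. The sets $A_j$ are compact and decreasing. Finitely many points of $B|_A$ with distinct values lie in distinct boxes of a late generation. Their pattern is then contained in the arrangement of that generation, so $B|_A$ is a $\cC$-set.

Choose a point of the graph of $B$ in each box of generation $i$, and let $\mu_i$ put mass $1/n_i$ on the time of each chosen point. A subsequential weak limit $\mu$ is a probability measure on $A$.

Consider the successive \emph{stages} of the construction: generation $j$, the boxes after banding, the boxes after $1,\dots,u_j-1$ halvings, generation $j+1$, and so on. From one stage to the next, $\ell$ decreases by a factor of at most $3$. Take the last stage with $\ell>\delta$, and suppose that it belongs to the step from $j$ to $j+1$. Its parameters satisfy $\ell\le3\delta$ and $h\le6\delta K^{-j}$, and we have $h_{j+1}\le\ell_{j+1}\le\delta$.

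By \eqref{eq:U}, $U$ contains no time interval of this stage. These intervals form at most $K$ non-overlapping families, one for each band number, so $U$ meets at most $2K$ of them. A box of this stage has at most $h/h_{j+1}$ descendants in generation $j+1$. All boxes of a generation have equally many descendants, so \eqref{eq:n} gives, for $i>j$,
$$\mu_i(U)\le\frac{2Kh}{h_{j+1}n_{j+1}}\le\frac{24K}{h_{j_0}}\,\delta K^{-j}.$$
As $U$ is open, $\mu(U)$ obeys the same bound. For small $r$ we have $G(\delta^{-2})\ge G(1/r)/2$. Hence \eqref{eq:Kj} implies $\mu(U)\le\varphi(r)$ for a suitable $p=p(K)$ and all small $r$. Fact~\ref{f:mass} finishes the proof.
\end{proof}

\section{Restrictions of random walks}

We now transfer the results to random walks by the Skorokhod embedding, see \cite{MP}. Write $x\lesssim y$ if $x\le y\log^pn$ for large $n$, with some $p$ depending only on $\cC$. In the previous two sections, the meaning of ``small $\delta$'' depends on the path only through $\lambda_0$, $\max|B|$, $\max_xL([0,1],x)$ and $L([0,1],0)$. So along any deterministic sequence $\delta_n\to0$ the conclusions hold with probability tending to $1$.

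\begin{proof}[Proof of Theorem~\ref{t:walk}]
Normalize the variance to be $1$; in (2) the walk then lives on a fixed lattice. Write $S_i=W(\tau_i)$, where $W$ is a Brownian motion, $0=\tau_0\le\tau_1\le\cdots$ are stopping times that cut $W$ into i.i.d.\ pieces, and $\mathbb{E}\tau_1=1$. For every $A$, the sets $S|_A$ and $\{(\tau_i,S_i):i\in A\}$ contain the same permutations.

All statements below hold with probability tending to $1$. We have $n/2<\tau_n<2n$. Since $\mathbb{P}(\tau_k\le1)$ decays exponentially in $k$,
\begin{equation}\label{eq:tau}
\#\{i\le n:\tau_i\in[t,t+1]\}\le\log^2n\quad\textrm{for all }t.
\end{equation}
Part (1) follows from \eqref{eq:tau} and Theorem~\ref{t:main}\,(1), applied to $W(2nt)/\sqrt{2n}$ with $r=1/(2n)$.

From now on assume a finite exponential moment. The martingale $W(t\wedge\tau_1)$ is bounded in $L^2$ and ends at $S_1$, so its maximal modulus has an exponential tail by Doob's inequality. The probability that $|W|\le\log^2n$ throughout $[0,\log^6n]$ decays faster than any power of $n$. Hence, for all $i<n$,
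\begin{equation}\label{eq:steps}
\tau_{i+1}-\tau_i\le\log^6n\quad\textrm{and}\quad|W-S_i|\le\log^2n\textrm{ on }[\tau_i,\tau_{i+1}].
\end{equation}

We first prove the lower bounds. If $K(\cC)=1$, we may assume by symmetry that $\cC$ includes the increasing permutations. The walk exceeds $\sqrt n/\log n$, so by \eqref{eq:steps} it has $\gtrsim\sqrt n$ strict records, as required.

If $K(\cC)\ge2$, apply Lemma~\ref{l:boxes} to $W(nt/2)/\sqrt{n/2}$ with $\delta=\log^3n/\sqrt{n/2}$, and scale back. We obtain $\gtrsim\sqrt n$ boxes $I\times J$ with $I\subset[0,n/2]$ and $\log^3n\le|J|\le2\log^3n$, whose arrangement belongs to $\cW_\eps$. During $I$, the path $W$ spends time $\gtrsim G(n)$ in the middle third of $J$. By \eqref{eq:steps}, these times meet $\gtrsim G(n)$ of the intervals $[\tau_i,\tau_{i+1})$, and the corresponding values $S_i$ lie in the interior of $J$. All but the first of these indices satisfy $\tau_i\in I$. As $G(n)$ grows faster than any power of $\log n$, we have found $\gtrsim G(n)$ indices for each box.

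In the lattice case, keep in each box the indices with the most frequent value. There are still $\gtrsim G(n)$ of them, and a copy of a permutation uses at most one of them. In the density case the values are distinct, and we keep in each box a monotone subsequence of length $\gtrsim\sqrt{G(n)}$. This gives an inflation of a member of $\cW_\eps$ by monotone permutations, which again belongs to $\cW_\eps$. In both cases we obtain a $\cC$-set of the required size.

It remains to prove the upper bound in (3). Put $g=\sqrt{G(n)}$ and apply Lemma~\ref{l:cover} to $W(2nt)/\sqrt{2n}$ with $\delta=1/(g\sqrt{2n})$. Note that $G(\delta^{-2})=O(G(n))$. After scaling back, every $\cC$-set of points $(\tau_i,S_i)$, $i\le n$, is covered by $\lesssim g\sqrt n$ boxes $I\times J$ such that $|J|\le1/g$ and the local time of $W$ during $I$ is $\lesssim g$ at all levels in $J$. It suffices to show that each such box contains $\lesssim1$ of these points.

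For an integer $|k|\le n$ let $J_k=[k/g,(k+2)/g]$. Call $i$ a \emph{trial} for $J_k$ if $S_{i-1}$ is within $\log^2n$ of $J_k$, and call it a \emph{success} if also $S_i\in J_k$. Given the past, a trial succeeds with probability at most $D/g$, where $D$ depends only on the density. Put $v=\lceil\log^2n\rceil$. A given run of $\lceil g\rceil$ consecutive trials has at least $v$ successes with probability at most $(2D)^v/v!$. By a union bound, no such run starting among the first $n$ trials has $v$ successes, for any $k$.

Consider one of our boxes that contains a point of the walk, and choose $k$ with $J\subset J_k$. By \eqref{eq:steps}, each point of the walk in the box is a success. The trials $i\le n$ with $\tau_i\in I$ are consecutive trials. All but the first of them satisfy $\tau_{i-1}\in I$, with $W(\tau_{i-1})$ within $2\log^2n$ of a fixed level in $J$. By \eqref{eq:tau} and Lemma~\ref{l:L}\,(c) with $h=2\log^2n/\sqrt{2n}$, there are $\lesssim g$ such trials. Hence $\lesssim1$ of them succeed.
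\end{proof}

\section{Restrictions of continuous functions}

Finally, we turn to the deterministic statement.

\begin{proof}[Proof of Theorem~\ref{t:det}]
We begin with (1). If $f$ has a level set of positive Lebesgue measure, take that set. Otherwise lift Lebesgue measure to the graph of $f$; both marginals of the lifted measure are non-atomic. Cut a closed box of mass $m>0$ by a vertical and a horizontal line, each of which halves its mass. Diagonally opposite parts then have equal mass, so one opposite pair consists of two boxes of mass at least $m/4$. Keep this pair.

Start from a box containing the graph and iterate. Generation $j$ consists of $2^j$ closed boxes with a separable arrangement. They have mass at least $4^{-j}$, so their time intervals have length at least $4^{-j}$. Along all but countably many branches $\omega\in\{0,1\}^{\mathbb N}$ the time intervals shrink to a point $t(\omega)$, because the limit intervals do not overlap. Choose a compact set $\Omega$ of such branches with positive coin-tossing measure. The map $t$ is continuous on $\Omega$, so $A=t(\Omega)$ is compact.

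By compactness, $(t(\omega),f(t(\omega)))$ lies in all boxes along $\omega$. Finitely many points of $f|_A$ therefore lie in distinct boxes of a late generation, so $f|_A$ contains only separable permutations. An interval shorter than $4^{-j}$ meets at most two time intervals of generation $j$. Thus its preimage under $t$ has measure at most $2^{1-j}$, and Fact~\ref{f:mass} gives $\cH^{1/2}(A)>0$.

For (2), we first check that the generic $f$ is monotone only on sets of dimension $0$; compare \cite{KK}. Let $F_k$ be the set of $f\in C[0,1]$ such that every set on which $f$ is non-decreasing has a cover $\{U_i\}$ with $\sum_i(\diam U_i)^{1/k}<1/k$. Consider the piecewise linear functions $g$ that have negative slope except on intervals $I_i$ with $\sum_i|I_i|^{1/k}<1/(2k)$. They are dense in $C[0,1]$. If $f$ is close enough to such a $g$, then a set on which $f$ is non-decreasing meets each of the finitely many decreasing pieces of $g$ in a set of arbitrarily small diameter. So $F_k$ contains a dense open set. Intersecting over $k$, and doing the same for $-f$, proves the claim.

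Fix such an $f$ and let $\dim A>0$. Let $A'$ be the set of $t\in A$ such that $\dim(A\cap U)>0$ for all neighborhoods $U$ of $t$. By countable stability $\dim A'>0$, so $f|_{A'}$ contains both $12$ and $21$. By continuity, $A$ has two subsets of positive dimension over which the graphs of $f$ lie in boxes in increasing position, and two others for decreasing position. Induction on the length now shows that $f|_A$ contains every separable permutation. Hence $f|_A$ is not a $\cC$-set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. H. Albert, On the length of the longest subsequence avoiding an arbitrary pattern in a random permutation, \textit{Random Structures Algorithms} \textbf{31} (2007), 227--238.

\bibitem{AA} M. H. Albert, M. D. Atkinson, Simple permutations and pattern restricted permutations, \textit{Discrete Math.} \textbf{300} (2005), 1--15.

\bibitem{ABMP} O. Angel, R. Balka, A. M\'ath\'e, Y. Peres, Restrictions of H\"older continuous functions, \textit{Trans. Amer. Math. Soc.} \textbf{370} (2018), 4223--4247.

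\bibitem{ABP} O. Angel, R. Balka, Y. Peres, Increasing subsequences of random walks, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{163} (2017), 173--185.

\bibitem{BP} R. Balka, Y. Peres, Restrictions of Brownian motion, \textit{C. R. Math. Acad. Sci. Paris} \textbf{352} (2014), 1057--1061.

\bibitem{E} M. Elekes, Hausdorff measures of different dimensions are isomorphic under the Continuum Hypothesis, \textit{Real Anal. Exchange} \textbf{30} (2004), 605--616.

\bibitem{ES} P. Erd\H{o}s, G. Szekeres, A combinatorial problem in geometry, \textit{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{GHKP} F. Garbe, J. Hladk\'y, G. Kun, K. Pek\'arkov\'a, On pattern-avoiding permutons, arXiv:2208.12712.

\bibitem{GS} J. Geneson, L. Shen, Linear bounds on matrix extremal functions using visibility hypergraphs, arXiv:1410.3147.

\bibitem{KK} J.-P. Kahane, Y. Katznelson, Restrictions of continuous functions, \textit{Israel J. Math.} \textbf{174} (2009), 269--284.

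\bibitem{MT} A. Marcus, G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \textit{J. Combin. Theory Ser. A} \textbf{107} (2004), 153--160.

\bibitem{Ma} A. M\'ath\'e, Measurable functions are of bounded variation on a set of Hausdorff dimension $\frac12$, \textit{Bull. London Math. Soc.} \textbf{45} (2013), 580--594.

\bibitem{MP} P. M\"orters, Y. Peres, \textit{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{RY} D. Revuz, M. Yor, \textit{Continuous Martingales and Brownian Motion}, Third Edition, Springer, 1999.

\end{thebibliography}
\end{document}
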